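\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Compression with Learned Priors: Quadratic Sample Threshold, Observational Protocols and Gossip Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-shot compression when the sender and the receiver learn an unknown source from separate samples and share no randomness. For sources with $S$ possible words and $n$ samples per party, the least error probability of codes whose length does not depend on the ambient alphabet is $\Theta(\min\{1,S^2/n\})$. Agreeing on a code thus needs quadratically more samples than learning the source. We then answer a question of Ghazi, Haramaty, Kamath and Sudan, who asked whether a population of players can compress to roughly the entropy within the time needed to learn the source. In large populations, this is impossible for protocols that use only the words each player has observed. It is possible, up to logarithmic factors in time, if players also exchange frequency estimates. Our protocol is deterministic and anonymous, and it reaches $H+O(\log((H+2)/\epsilon))$ bits per message at error $O(\epsilon)$, with no term depending on the prior or the alphabet size.
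\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that two people wish to exchange words drawn from a distribution that neither of them knows. Each has heard many such words, but they have not heard the same ones. Their estimates of the distribution are close without being equal, so a Huffman code built by one is of little use to the other. We would like them to communicate at about the entropy of the source, however large the alphabet of possible words may be.

Compression under such uncertainty was introduced by Juba \emph{et al.}~\cite{JKKS}, who showed that shared randomness nearly removes the difficulty. Imperfectly shared randomness is treated in~\cite{CGMS}. Haramaty and Sudan~\cite{HS} gave deterministic codes for priors that agree up to a multiplicative factor, and Golowich~\cite{Gol} refined the underlying colouring bounds. The lengths of these deterministic codes grow with the alphabet size $N$; the error-free code of~\cite{HS} has an additive term of order $\log\log N$.

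Ghazi \emph{et al.}~\cite{GHKS} studied the case where the uncertainty comes from sampling. Random pairs from a population of players exchange words from an unknown source, and the players initially share only a prior, which may be far from the source. Let $T_\epsilon$ be the number of exchanges that a typical player needs to learn the source to total variation distance $\epsilon$. Ghazi \emph{et al.}\ asked whether $T_\epsilon$ exchanges suffice to compress to roughly the entropy $H$. They gave a partial answer: $O(H+\log D)$ bits per message in $\tilde O(T_\epsilon)$ exchanges at error $O(\epsilon)$, where $D$ is the divergence between the source and the prior. For a uniform prior, $\log D$ is again about $\log\log N$.

We show that the term $\log D$ can be removed, and that the leading constant can be reduced to one. We also show that, in large populations, no bound free of the prior is possible in this time unless the players tell each other more than the words themselves. The second fact follows from a two-party theorem that determines the sample complexity of agreeing on a code up to constant factors.

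\medskip

\emph{Paper Outline:}
\begin{itemize}
\item {\bf Section~\ref{Sec:Two}:} We define the two-party problem and give matching achievability and converse bounds. The code is an interval code on clipped counts. The converse combines shift-graph colouring with a two-point testing argument.
\item {\bf Section~\ref{Sec:Net}:} We describe the population model and deduce that protocols based on observed words alone need quadratic time.
\item {\bf Section~\ref{Sec:Gossip}:} We design a protocol that converges in nearly the learning time.
\end{itemize}

\medskip

\emph{Notation:} Words belong to $[N]\triangleq\{1,\ldots,N\}$. Logarithms are binary, $\log^{(k)}$ is the $k$-fold logarithm, and $x_+\triangleq\max\{x,0\}$. The set of distributions on $[N]$ with at most $S$ words in their support is $\cQ_S$. For a distribution $Q$ we write $H=H(Q)$ and
\begin{equation*}
G(\theta)\triangleq\sum_u\min\{Q(u),\theta\}.
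\end{equation*}
Constants hidden in $O(\cdot)$ are absolute.

\section{Coding from Independent Samples}\label{Sec:Two}

\subsection{Setup}

Let $X_1,\ldots,X_n$, $Y_1,\ldots,Y_n$ and $M$ be i.i.d.\ with an unknown distribution $Q$. The sender observes $\mathbf X=(X_1,\ldots,X_n)$ and the message $M$. The receiver observes $\mathbf Y=(Y_1,\ldots,Y_n)$.

\begin{definition}
A \emph{code} is a communication protocol between the two parties, at the end of which the receiver outputs a word $\hat M$. It may be interactive and may use private, but not shared, randomness. Its \emph{length} $L(Q)$ is the expected number of bits exchanged, and its \emph{error probability} is $P_{\rm e}(Q)\triangleq\PP[\hat M\neq M]$.
\end{definition}

\subsection{Main Result}

The following theorem is proved in Appendix~\ref{App:Two}.

\begin{theorem}\label{Thm:Two}
Let $S\geq2$ and $n\geq1$.

(a) There is a deterministic one-way code, not depending on $S$, such that every $Q$ satisfies
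\begin{align}
L(Q)&\leq H+2\log(H+5)+8,\label{Eqn:Len}\\
\PP[\hat M\neq m\mid M=m]&\leq \frac{2^{14}\,G(Q(m))}{n\,Q(m)^2}\label{Eqn:Err}
\end{align}
for all $m$ in the support of $Q$. In particular, $P_{\rm e}(Q)\leq2^{14}S^2/n$ for all $Q\in\cQ_S$.

(b) Conversely, there are $c>0$ and $N_0$, depending only on $S$ and $n$, with the following property. If $N\geq N_0$ and a code has $L(Q)\leq c\log^{(S)}N$ for all $Q\in\cQ_S$, then
\begin{subequations}
\begin{align}
\max_{Q\in\cQ_S}P_{\rm e}(Q)&\geq\frac1{320}\min\Big\{1,\frac{S^2}n\Big\},\label{Eqn:Weak}\\
\max_{Q\in\cQ_S}P_{\rm e}(Q)&\geq1-24\Big(\frac n{S^2}\Big)^{1/3}.\label{Eqn:Strong}
\end{align}
\end{subequations}
\end{theorem}

Hence, for small $\epsilon$, error $\epsilon$ at a length independent of $N$ takes $\Theta(S^2/\epsilon)$ samples. With $o(S^2)$ samples, almost every message is lost for some source.

\subsection{The Interval Code}\label{Sec:Interval}

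Both of our constructions use the following code. The encoder holds weights $v:[N]\to[0,1]$, and the decoder holds weights $v'$. Put
\begin{equation*}
F_\theta(v,m)\triangleq\sum_{u<m}\min\{v(u),\theta\}.
\end{equation*}
Suppose that $v(m)>0$ and $\sum_uv(u)\leq2$. To encode $m$, choose the integer $\ell\geq2$ for which $\theta=2^{-\ell}$ satisfies
\begin{equation}\label{Eqn:Theta}
v(m)/8<\theta\leq v(m)/4,
\end{equation}
and the unique integer $k$ for which
\begin{equation*}
F_\theta(v,m)+\theta/4\leq k\theta/2<F_\theta(v,m)+3\theta/4.
\end{equation*}
Since $F_\theta(v,m)+\theta\leq2$, we have $0<k<2^{\ell+2}$. Send $\ell$ in Elias's gamma code~\cite{Elias}, followed by $k$ in $\ell+2$ bits. In all other cases send only $\ell=1$, which signals failure. The length is always at most $\ell+2\log\ell+3$.

The decoder outputs the word $u$, if there is one, for which
\begin{equation*}
F_\theta(v',u)\leq k\theta/2<F_\theta(v',u)+\min\{v'(u),\theta\}.
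\end{equation*}
These intervals are disjoint, so the next lemma is immediate.

\begin{lemma}\label{Lem:Interval}
If failure is not signalled, $v'(m)\geq\theta$, and $|F_\theta(v,m)-F_\theta(v',m)|\leq\theta/4$, then the decoder outputs $m$.
\end{lemma}

\subsection{Remarks}

\emph{Random binning:} With shared randomness, the sender can transmit a random $\lceil\log(S/\epsilon)\rceil$-bit hash of $M$, in the manner of~\cite{SW,JKKS}, and the receiver can search its own sample for a match. The error is at most $\epsilon+S/(en)$, so $O(S/\epsilon)$ samples suffice. The quadratic threshold is therefore the price of having no common hash function.

\medskip

\emph{Clipping:} Without clipping, the interval code is essentially the Shannon--Fano--Elias code~\cite{CT}. Clipping at $\theta$ stops the sampling noise of frequent words from displacing the intervals of rare ones. Other interval codes that tolerate mismatch are studied in~\cite{AT}.

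\medskip

\emph{Origins of the converse:} Shift graphs and their chromatic numbers go back to Erd\H os and Hajnal~\cite{EH}. Linial~\cite{Lin} used them for distributed lower bounds, and Haramaty and Sudan~\cite{HS} used them against codes that inspect only the top of a ranking. Ramsey arguments also give domain-size lower bounds in private learning~\cite{ALMM}. We combine the shift graph with Le~Cam's testing argument~\cite{LeCam}, applied to a source that is statistically close to its own shift. The sine profile of that source is familiar from phase estimation~\cite{BW}.

\medskip

\emph{Worst-case priors:} Haramaty and Sudan asked whether dependence on $N$ is necessary when the priors are arbitrary but multiplicatively close. We do not resolve that question. Our converse uses the fact that a party knows nothing about words outside its sample. We also do not claim that the rate $\log^{(S)}N$ is tight.

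\section{Distributed Compression}\label{Sec:Net}

\subsection{Setup}

We use the following form of the model of~\cite{GHKS}. There are $K\geq2$ players, who run the same algorithm and know a prior $P$ that is positive on $[N]$. In each \emph{iteration}, an ordered pair of distinct players is drawn uniformly and a word is drawn from $Q$, independently of each other and of the past. The first player sees the word and sends one string to the second, who tries to decode it. Both may then update their states. Let $D\triangleq\sum_uQ(u)\log(Q(u)/P(u))$.

Let $\nu_\epsilon$ be the least $\nu\geq1$ for which the empirical distribution of $\nu$ samples has expected total variation distance at most $\epsilon$ from $Q$. A player takes part in a fraction $2/K$ of the iterations, so we take the learning time to be
\begin{equation*}
T_\epsilon\triangleq K\nu_\epsilon/2.
\end{equation*}
For $Q\in\cQ_S$, the Cauchy--Schwarz inequality gives $T_\epsilon=O(KS/\epsilon^2)$.

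\subsection{Observational Protocols}

The \emph{view} of a player lists, for every past iteration, whether that player was sending, receiving or idle. It also lists the true word of each iteration in which the player was not idle.

\begin{definition}
A protocol is \emph{observational} if each transmission is a function of the current word and the sender's view, and each output is a function of the received string and the receiver's view.
\end{definition}

This class includes every protocol that builds its code from a player's own word counts.

\begin{corollary}\label{Cor:Obs}
Fix $S,K\geq2$, $t\geq1$, $L$ and $\eta>0$, and put $n=\lceil2t/(K\eta)\rceil$. Let $N$ be sufficiently large. Suppose that an observational protocol has expected length at most $L$ in iteration $t+1$ for all $Q\in\cQ_S$. Then, for some $Q\in\cQ_S$, it decodes correctly in that iteration with probability at most
\begin{equation*}
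24(n/S^2)^{1/3}+3\eta+14t/K^2.
\end{equation*}
\end{corollary}

\begin{IEEEproof}
Abort all transmissions longer than $L/\eta$. By Markov's inequality this lowers the success probability by at most $\eta$.

Next replace the joint law of the two players' views by the product of its marginals. In one iteration, both laws have the same marginals, and both give probability at most $\gamma=4/K^2$ to the event that neither player is idle. The outcomes in which both players, only the first, only the second, or neither are active contribute at most $2\gamma$, $2\gamma$, $2\gamma$ and $\gamma$ to the $\ell_1$ distance. So the replacement costs at most $14t/K^2$ in total variation.

Each party can now generate its view from private randomness and its own samples. It needs more than $n$ samples with probability at most $\eta$, and in that case it acts arbitrarily within the length bound. This gives a two-party code whose length does not depend on $N$, and \eqref{Eqn:Strong} applies.
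\end{IEEEproof}

Suppose that $S\to\infty$ and $K\geq S^2$. Corollary~\ref{Cor:Obs} shows that an observational protocol with length independent of $N$ cannot converge in $o(KS^2)$ iterations. For fixed $\epsilon$ this rules out $T_\epsilon\cdot{\rm polylog}(S)$. The exponent is tight, because players who know $S$ can apply Theorem~\ref{Thm:Two}(a) to the first $O(S^2/\epsilon)$ words that they send.

\section{A Gossip Protocol}\label{Sec:Gossip}

\subsection{Performance}

The quadratic barrier disappears when players can exchange their estimates. The next theorem is proved in Appendix~\ref{App:Gossip}.

\begin{theorem}\label{Thm:Gossip}
For every $\epsilon\in(0,1/16]$ and every prior $P$, there is a deterministic protocol with the following properties for all $K\geq2$ and all $Q$. The error probability in each iteration is $O(\epsilon)$. For every $T$, the expected length averaged over the first $T$ iterations is at most
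\begin{equation*}
H+O\Big(\log\frac{H+2}\epsilon\Big)+O\Big(\frac{T_0}T\Big(H+D+\log^2\frac{\nu_\epsilon}\epsilon\Big)\Big),
\end{equation*}
where $T_0=T_\epsilon\,\epsilon^{-4}\log^2(\nu_\epsilon/\epsilon)$. The players use no identities and no common clock, and they know nothing about $K$ or $Q$.
\end{theorem}

The prior enters only through the last term, which is the transient cost of spelling out words while the code is being formed. We have not tried to optimise the power of $\epsilon$.

\subsection{Design of the Protocol}

The players average their estimates of each word's frequency, as in gossip algorithms for aggregation~\cite{KDG}. A logarithmic number of averaging steps makes the estimates close enough for the interval code.

Put $\delta=8\epsilon$, and let $A$ be a large absolute integer. For $j\geq1$ define
\begin{align*}
p_j&=2^{-j}, & \lambda_j&=j+\lceil\log(1/\delta)\rceil,\\
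J_j&=40\lambda_j, & n_j&=A\lceil1/\delta\rceil^3\lambda_j2^j.
\end{align*}

\subsubsection{Epochs}
Each player measures time by counting its own receptions. Its \emph{epoch} $j$ consists of $2J_j+3$ blocks of $n_j$ receptions. The even-numbered blocks are the \emph{windows} $W_0,\ldots,W_{J_j}$, and the other blocks are guard intervals. Let $L_j$ be the number of receptions in epochs $1,\ldots,j$, with $L_0=0$. A player with $R$ receptions is in epoch $j$ if $L_{j-1}\leq R<L_j$. Note that $L_j\leq166\lambda_jn_j$.

\subsubsection{Modes}
Let $y$ be the empirical distribution of the first $n_j$ words that a player sends, and put
\begin{equation*}
Z^j\triangleq\sum_u\min\{y(u),p_j\}.
\end{equation*}
A player in epoch $j$ is \emph{brief} if $j\geq2$, it has already sent $n_{j-1}$ words, and $Z^{j-1}\leq\delta$. Otherwise it is \emph{verbose}. One flag bit announces the mode.

\subsubsection{Verbose Transmissions}
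A verbose sender in epoch $j$ spells out the word $m$ with a prefix code of length $\lceil\log(1/P(m))\rceil$. It attaches $j$ and those of the values $w^{j,0}(m),w^{j,1}(m),\ldots$ that it has computed so far. These values are defined next.

\subsubsection{Updates}
At the end of window $W_0$ of epoch $j$, a player sets $w^{j,0}(u)$ to $1/n_j$ times the number of verbose receptions of $u$ in that window. At the end of $W_g$, $g\geq1$, it sets
\begin{equation*}
w^{j,g}(u)=\tfrac12\big(w^{j,g-1}(u)+z\big).
\end{equation*}
Here $z$ is the sender's value of $w^{j,g-1}(u)$ from the first reception of $u$ in $W_g$ that carries such a value. If there is none, then $w^{j,g}(u)=w^{j,g-1}(u)$. After the last window, the player stores
\begin{equation*}
v^j(u)\triangleq\big(w^{j,J_j}(u)-p_j\big)_+.
\end{equation*}
Each $w^{j,g}(u)$ is a multiple of $2^{-g}/n_j$ in $[0,1]$, so the attachments take $O(\log^2n_j)$ bits.

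\subsubsection{Brief Transmissions}
A brief sender in epoch $j$ finds the least $i$ with $Z^i\leq8\delta$; necessarily $i\leq j-1$. It sends $i$ in the gamma code. If $v^i(m)\geq p_i$, it then encodes $m$ by the interval code with weights $v^i$, and otherwise it signals failure. The receiver decodes with its own $v^i$, if it has computed it.

\appendices

\section{Proof of Theorem~\ref{Thm:Two}}\label{App:Two}

\subsection{Achievability}

\subsubsection{Code Construction}
Use the interval code, where $v$ and $v'$ are the empirical distributions of $\mathbf X$ and $\mathbf Y$. Fix a message $m$ and put $q=Q(m)$.

\subsubsection{Length}
The count $C=nv(m)$ is binomial, so $\E[1/(C+1)]\leq1/((n+1)q)$. If $C\geq1$, then \eqref{Eqn:Theta} gives $2^\ell<8n/C\leq16n/(C+1)$. If $C=0$, then $2^\ell=2$. Thus
\begin{equation*}
\E[2^\ell\mid M=m]\leq18/q.
\end{equation*}
Jensen's inequality gives $\E\ell\leq H+5$, and a second application gives \eqref{Eqn:Len}.

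\subsubsection{Error Analysis}
We use the Efron--Stein inequality~\cite[Thm.~3.1]{BLM}: if $f$ is a function of independent variables and $f_i$ does not depend on the $i$-th, then ${\rm Var}f\leq\sum_i\E(f-f_i)^2$.

Fix $\theta$ and let $f=F_\theta(v,m)$. Let $f_i$ be the same quantity with $X_i$ deleted and the normalisation $1/n$ retained. Then $0\leq f-f_i\leq1/n$. The function $h(c)=\min\{c/n,\theta\}$ is concave with $h(0)=0$, so $c(h(c)-h(c-1))\leq h(c)$ for $c\geq1$. Summing over words gives $\sum_i(f-f_i)\leq f$. Therefore
\begin{equation*}
{\rm Var}f\leq\E f/n\leq G(\theta)/n.
\end{equation*}
Since $F_\theta(v',m)$ is an independent copy of $f$, Chebyshev's inequality gives
\begin{equation}\label{Eqn:Cheb}
\PP\big[|F_\theta(v,m)-F_\theta(v',m)|>\theta/4\big]\leq\frac{32\,G(\theta)}{n\theta^2}.
\end{equation}

Except with probability $8/(nq)$, both $v(m)$ and $v'(m)$ lie in $[q/2,3q/2]$. In that case the encoder's $\theta$ lies in $(q/16,q/2]$, and $v'(m)\geq\theta$. Sum \eqref{Eqn:Cheb} over the powers of two in this range, and use $G(\theta)\leq G(q)$ and $G(q)\geq q$. By Lemma~\ref{Lem:Interval}, the error probability is at most
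\begin{equation*}
\frac8{nq}+\frac43\cdot\frac{32\cdot256\,G(q)}{nq^2}\leq\frac{2^{14}G(q)}{nq^2}.
\end{equation*}
This is \eqref{Eqn:Err}. For $Q\in\cQ_S$ we have $G(q)\leq Sq$, and averaging over $m$ gives $P_{\rm e}(Q)\leq2^{14}S^2/n$. \hfill$\blacksquare$

\subsection{Converse}

\subsubsection{Preliminaries}
A \emph{run} of length $r$ is the list of the $k$-tuples $(u_{d+1},\ldots,u_{d+k})$, $0\leq d<r$, of an increasing sequence $u_1<\cdots<u_{k+r-1}$. The following lemma is the standard shift-graph argument~\cite{EH,Lin}.

\begin{lemma}\label{Lem:Shift}
Colour the increasing $k$-tuples from $[N']$ with $\Gamma$ colours. If no run of length $r$ is monochromatic, then $N'$ is at most the number obtained by applying $x\mapsto2^x$ to $\Gamma r$ a total of $k-1$ times.
\end{lemma}

\begin{IEEEproof}
Append to each colour the length of the longest monochromatic run starting at that tuple. This gives at most $\Gamma r$ colours and is \emph{proper}, meaning that no run of length two is monochromatic.

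Given a proper colouring of $k$-tuples, colour $(u_1,\ldots,u_{k-1})$ by the set of colours of the tuples $(u_1,\ldots,u_{k-1},u)$ with $u>u_{k-1}$. The colour of $(u_1,\ldots,u_k)$ belongs to the set of $(u_1,\ldots,u_{k-1})$ but not to that of $(u_2,\ldots,u_k)$. So the new colouring is proper. After $k-1$ such steps, the elements of $[N']$ have distinct colours.
\end{IEEEproof}

\subsubsection{The Sources}
Fix $\mu\in(0,1]$. For an increasing tuple $B=(u_1,\ldots,u_{S-1})$ from $[N-1]$, define $Q_B\in\cQ_S$ by
\begin{equation*}
Q_B(u_j)=\frac{2\mu}S\sin^2\frac{\pi j}S,\qquad Q_B(N)=1-\mu.
\end{equation*}
Let $B_0,B_1,\ldots$ be a run. The identity
\begin{equation*}
\frac2S\sum_{j=1}^{S-1}\sin\frac{\pi j}S\sin\frac{\pi(j+1)}S=\cos\frac\pi S
\end{equation*}
shows that consecutive tuples satisfy
\begin{equation*}
\big\|\sqrt{Q_{B_d}}-\sqrt{Q_{B_{d+1}}}\big\|_2^2=2\mu\Big(1-\cos\frac\pi S\Big)\leq\frac{\mu\pi^2}{S^2}.
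\end{equation*}
By the triangle inequality, and subadditivity of the squared Hellinger distance over products,
\begin{equation}\label{Eqn:Hell}
\Big\|\sqrt{Q_{B_0}^n}-\sqrt{Q_{B_d}^n}\Big\|_2\leq\frac{\pi d\sqrt{n\mu}}S.
\end{equation}
The left side bounds the total variation distance. It also bounds the difference between the square roots of the probabilities of any event, and this remains true when both laws are passed through the same channel.

\subsubsection{Colouring the Receiver}
Fix $\xi\in(0,1]$ and an integer $r\geq2$. Below, $\mu$, $\xi$ and $r$ will be functions of $S$ and $n$ alone. Take a code with $L(Q)\leq L$ on $\cQ_S$, and put $b=\lceil L/\xi\rceil$. Let $\mathcal T$ be the set of transcripts with at most $b$ bits, so $|\mathcal T|<2^{b+1}$.

The parties share no randomness. Hence the probability of transcript $\tau$ and output $u$, given the inputs, factors as
\begin{equation*}
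\alpha(\mathbf x,m,\tau)\,\beta(\mathbf y,\tau,u),\qquad\alpha,\beta\in[0,1].
\end{equation*}
For $B=(u_1,\ldots,u_{S-1})$ define
\begin{align*}
\alpha_j(B,\tau)&\triangleq Q_B(u_j)\,\E_{\mathbf X\sim Q_B^n}\,\alpha(\mathbf X,u_j,\tau),\\
\beta_j(B,\tau)&\triangleq\E_{\mathbf Y\sim Q_B^n}\,\beta(\mathbf Y,\tau,u_j).
\end{align*}
Note that $\sum_j\alpha_j(B,\tau)\leq1$.

Colour $B$ by the array of all $\beta_j(B,\tau)$ with $\tau\in\mathcal T$, rounded down to multiples of $\xi2^{-b-1}$. The number of colours is at most
\begin{equation*}
\Gamma=\big(2^{b+1}/\xi+1\big)^{S2^{b+1}},
\end{equation*}
so $\log\log(\Gamma r)\leq C'(L+1)$, with $C'$ depending only on $S$ and $n$. Suppose that $L=c\log^{(S)}N$, where $c$ is small and $N$ is large. Then $\log^{(S)}(N-1)>\log\log(\Gamma r)$. Lemma~\ref{Lem:Shift}, with $k=S-1$, gives a monochromatic run $B_0,\ldots,B_{r-1}$ of a sequence $u_1<u_2<\cdots$.

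\subsubsection{Error Analysis}
Write $P_{\rm e}=P_{\rm e}(Q_{B_0})$. Under $\PP_d$, draw $(\mathbf X,M)$ from $Q_{B_0}$ and draw $\mathbf Y$ independently from $Q_{B_d}$. Thus $\PP_0$ is the actual operation of the code on $Q_{B_0}$.

Let $\mathcal E_d$ be the event that the transcript lies in $\mathcal T$ and that $M=u_j$ and $\hat M=u_{j+d}$ for some $j\leq S-1$. These events are disjoint and are contained in $\{M\neq N\}$. By Markov's inequality,
\begin{equation*}
\PP_0[\mathcal E_0]\geq\mu-P_{\rm e}-\xi.
\end{equation*}
Since $B_d$ and $B_0$ have the same colour,
\begin{align}
\notag
\PP_d[\mathcal E_d]&=\sum_{j}\sum_{\tau\in\mathcal T}\alpha_j(B_0,\tau)\,\beta_j(B_d,\tau)\\
&\geq\PP_0[\mathcal E_0]-\xi\geq\mu-P_{\rm e}-2\xi.\label{Eqn:Key}
\end{align}

To prove \eqref{Eqn:Weak}, take $r=2$, $\mu=\min\{1,S^2/(4\pi^2n)\}$ and $\xi=\mu/12$. By \eqref{Eqn:Hell}, the laws of $\mathbf Y$ under $\PP_0$ and $\PP_1$ are within total variation distance $1/2$. Conditioning on $M\neq N$ therefore gives $\PP_0[\mathcal E_1]\geq\PP_1[\mathcal E_1]-\mu/2$. Hence
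\begin{equation*}
\mu\geq\PP_0[\mathcal E_0]+\PP_0[\mathcal E_1]\geq\tfrac32\mu-2P_{\rm e}-3\xi.
\end{equation*}
It follows that $P_{\rm e}\geq\mu/8$, and $32\pi^2<320$ gives \eqref{Eqn:Weak}.

To prove \eqref{Eqn:Strong}, put $x=(S^2/n)^{1/3}$. We may assume that $x\geq1$. Take $\mu=1$, $\xi=1/x$ and $r=\lfloor x\rfloor+1$. By disjointness, some $d\leq x$ has $\PP_0[\mathcal E_d]\leq1/x$. By \eqref{Eqn:Hell},
\begin{equation*}
\PP_d[\mathcal E_d]\leq2\PP_0[\mathcal E_d]+\frac{2\pi^2d^2n}{S^2}\leq\frac{2+2\pi^2}x.
\end{equation*}
Now \eqref{Eqn:Key} gives $1-P_{\rm e}\leq(4+2\pi^2)/x\leq24/x$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{Thm:Gossip}}\label{App:Gossip}

\subsection{Proof Outline}

We first show that the statistics $Z^j$ track $G(p_j)$. We then show that any two players obtain almost equal weights in each epoch until $G(p_j)$ becomes small. The error and length bounds follow from these two facts.

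All random variables are defined on an infinite run of the protocol. We use the Chernoff, bounded-differences and Bernstein inequalities~\cite{BLM}, the last in its maximal form~\cite{Fre}. That form states that a martingale with increments bounded by one in absolute value and total conditional variance at most $\sigma^2$ ever deviates by $z$ with probability at most $2\exp(-z^2/(2\sigma^2+2z/3))$.

\subsection{The Statistics}

\begin{lemma}\label{Lem:Test}
We have $G(p_j)/2\leq\E Z^j\leq G(p_j)$. Moreover, conditionally on the sequence of all sender--receiver pairs,
\begin{equation*}
\PP\big[|Z^j-\E Z^j|\geq\delta/2\big]\leq\gamma_j\triangleq2e^{-n_j\delta^2/2}.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Given the pairs, the words are i.i.d. Changing one word changes $Z^j$ by at most $1/n_j$, so the tail bound is the bounded-differences inequality. The upper bound on the mean is Jensen's inequality.

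For the lower bound, put $k=n_jp_j$, which is an integer. Let $C$ be a binomial count with mean $\omega$. Since $\min\{C,k\}\geq k(1-(1-1/k)^C)$, we have
\begin{equation*}
\E\min\{C,k\}\geq k(1-e^{-\omega/k})\geq\tfrac12\min\{\omega,k\}.
\end{equation*}
Summing over words completes the proof.
\end{IEEEproof}

Note that $n_j\delta^2\geq A\lambda_j2^{\lambda_j-1}$. In particular, $\sum_j\gamma_j\leq\delta$ when $A$ is large. Define
\begin{align*}
j_0&\triangleq\min\{j\geq1:G(p_j)\leq4\delta\},\\
j_1&\triangleq\min\{j\geq1:G(p_j)\leq\delta/2\}.
\end{align*}
For all $p,p'>0$, at most $1/p'$ words have probability at least $p'$, so
\begin{equation}\label{Eqn:G}
G(p)\leq Q\{u:Q(u)<p'\}+p/p'.
\end{equation}
Taking $p'=2^{-H/\delta}$ and using Markov's inequality gives
\begin{equation}\label{Eqn:j0}
j_0\leq H/\delta+\log(1/\delta)+1.
\end{equation}

Next let $\nu=\nu_\epsilon$. The mass of the words missing from a sample is at most the total variation error of the empirical distribution. Hence $\sum_uQ(u)(1-Q(u))^\nu\leq\epsilon$, and the words with $Q(u)<1/(2\nu)$ have total mass at most $2\epsilon=\delta/4$. Applying \eqref{Eqn:G} with $p'=1/(2\nu)$ gives
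\begin{equation}\label{Eqn:j1}
2^{j_1}\leq2\nu_\epsilon/\epsilon.
\end{equation}

\subsection{Agreement Within an Epoch}

Subscripts $a$, $b$ and $c$ now indicate players.

\begin{lemma}\label{Lem:Epoch}
Fix $j\leq j_0$, distinct players $a$ and $b$, and a word $m$. With probability $1-O(2^{-\lambda_j})$, all of the following hold:
\begin{enumerate}
\item[(i)] by the time $a$ finishes epoch $j$, player $b$ has computed $v_b^j$;
\item[(ii)] $\|v_a^j-v_b^j\|_1\leq p_j/32$ and $\sum_uv_a^j(u)\leq2$;
\item[(iii)] if $Q(m)\geq4p_j$, then $v_a^j(m)\geq Q(m)/4$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We drop the index $j$ from $p$, $n$, $\lambda$, $J$ and the weights.

\emph{The ideal process.} Let $\bar w_c^0$ be the empirical distribution of all the words in $c$'s window $W_0$. For $g\geq1$, the \emph{partner} of $c$ for the word $u$ is the sender of the first reception of $u$ in $c$'s window $W_g$. Let $\bar w_c^g(u)$ be the mean of $\bar w_c^{g-1}(u)$ and the partner's value $\bar w^{g-1}(u)$. If there is no partner, the value is unchanged. Put $\bar v_c=(\bar w_c^J-p)_+$.

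Condition on the sequence of receivers. This fixes all the windows as disjoint sets of iterations. The words are then i.i.d., and each sender is independently uniform among the $K-1$ players other than the receiver. So the vectors $\bar w_c^0$ are i.i.d. The partners are independent across pairs $(c,g)$, and independent of these vectors.

\emph{Frequent words.} Suppose that $Q(u)\geq p/8$. Since $np\geq8$, a player has a partner for $u$ in a given window with probability at least $1/2$. Let
\begin{equation*}
V_g\triangleq\E\big(\bar w_a^g(u)-\bar w_b^g(u)\big)^2.
\end{equation*}
The values $\bar w_c^{g-1}(u)$ are exchangeable in $c$. Hence any fixed vector $\kappa$ with $\sum_c\kappa_c=0$ satisfies
\begin{equation*}
\E\Big(\sum_c\kappa_c\bar w_c^{g-1}(u)\Big)^2=\tfrac12V_{g-1}\|\kappa\|_2^2.
\end{equation*}
Given the partners in step $g$, the difference $\bar w_a^g(u)-\bar w_b^g(u)$ has this form with $\kappa=\pi_a-\pi_b$. Here $\pi_a$ is a probability vector, and $\|\pi_a\|_2^2$ equals $1/2$ if $a$ has a partner and $1$ otherwise. The same holds for $\pi_b$. Since $\langle\pi_a,\pi_b\rangle\geq0$, we get $\E\|\kappa\|_2^2\leq3/2$. Thus $V_g\leq\frac34V_{g-1}$, and $V_J\leq2^{-16\lambda}$.

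There are at most $8/p\leq2^{\lambda+3}$ frequent words. Together they contribute at most $2^{3-7\lambda}$ to $\E\|\bar v_a-\bar v_b\|_1$.

\emph{Rare words.} Suppose that $Q(u)<p/8$. Given the partners, $\bar w_a^J(u)$ is a convex combination of the $\bar w_c^0(u)$. Jensen's inequality, size-biasing and the Chernoff bound give
\begin{align*}
\E\bar v_a(u)&\leq\E\big(\bar w_a^0(u)-p\big)_+\\
&\leq Q(u)\,\PP\big[{\rm Bin}(n-1,Q(u))\geq np\big]\\
&\leq Q(u)(e/8)^{np}\leq Q(u)e^{-np}.
\end{align*}
Since $np\geq A\lambda$, we conclude that
\begin{equation*}
\E\|\bar v_a-\bar v_b\|_1\leq2^{3-7\lambda}+2e^{-A\lambda}.
\end{equation*}
By Markov's inequality, $\|\bar v_a-\bar v_b\|_1\leq p/32$ with probability $1-O(2^{-\lambda})$.

Given the partners, $n\sum_u\bar w_a^J(u)$ and $n\bar w_a^J(m)$ are sums of independent $[0,1]$-valued variables, with means $n$ and $nQ(m)$. So $\sum_u\bar v_a(u)\leq2$ except with probability $e^{-n/3}$. If $Q(m)\geq4p$, then $\bar w_a^J(m)\geq Q(m)/2$ except with probability $e^{-np/2}$, and this gives $\bar v_a(m)\geq Q(m)/4$. The ideal process therefore satisfies (ii) and (iii).

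\emph{The actual process.} Let $R_c(t)$ be the number of receptions of $c$ in the first $t$ iterations. Call $c$ \emph{punctual} if
\begin{equation*}
|R_c(t)-t/K|<n/2\quad\text{for all }t\leq K(L_j+n).
\end{equation*}
By the maximal Bernstein inequality, this fails with probability at most $\zeta\triangleq2\exp(-n/(2000\lambda))$. The counts of two punctual players differ by less than $n$ until both have finished epoch $j$. Because of the guard intervals, (i) holds if $a$ and $b$ are punctual. For the same reason, whenever a punctual player receives a word in $W_g$ from a punctual sender, that sender is in epoch $j$ and, if $g\geq1$, has completed $W_{g-1}$.

Put $\mathcal B_J=\{a,b\}$. For $g=J,\ldots,0$, let $\mathcal B_{g-1}$ consist of $\mathcal B_g$ and all players who send to a member of $\mathcal B_g$ in its window $W_g$. Suppose that every member of $\mathcal B_{-1}$ is punctual and, if $j\geq2$, has $Z^{j-1}>\delta$. Then all the transmissions just listed are verbose and carry the required values. Induction on $g$ gives $w_c^g=\bar w_c^g$ for $c\in\mathcal B_g$, so $v_a=\bar v_a$ and $v_b=\bar v_b$.

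The members of $\mathcal B_{-1}$ are the endpoints of at most $2(n+1)^{J+1}$ chains of receptions that start at $a$ or $b$ and use strictly decreasing window indices. Punctuality depends only on the sequence of receivers. Given that sequence and the earlier links of a chain, the last sender is uniform among $K-1$ players. So each endpoint is unpunctual with probability at most $\zeta K/(K-1)\leq2\zeta$.

The set $\mathcal B_{-1}$ is determined by the sequence of pairs. If $j\geq2$, then $j-1<j_0$, so $\E Z^{j-1}>2\delta$. By Lemma~\ref{Lem:Test}, each member has $Z^{j-1}\leq\delta$ with conditional probability at most $\gamma_{j-1}$. With $\gamma_0\triangleq0$, the supposition thus fails with probability at most
\begin{equation*}
2(n+1)^{J+1}(2\zeta+\gamma_{j-1}).
\end{equation*}
The second factor is $\exp(-\Omega(A2^\lambda))$, and the first is $\exp(O(\lambda^2+\lambda\log A))$. For a large enough absolute constant $A$, the product is at most $2^{-\lambda}$.
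\end{IEEEproof}

\subsection{Error Analysis}

Fix an iteration. Its pair $(a,b)$ and word $m$ are independent of the past, and the past determines the players' modes and stored weights. We may therefore fix $(a,b,m)$ and apply the preceding lemmas to the past.

Verbose transmissions are always decoded correctly. For a brief transmission with index $i$, we set aside three events:
\begin{enumerate}
\item[(a)] $i>j_0$. This has probability at most $\gamma_{j_0}$, because $\E Z^{j_0}\leq4\delta$.
\item[(b)] $G(p_i)>32\delta$. This has probability at most $\sum_j\gamma_j$, because $G(p_j)>32\delta$ implies $\E Z^j>16\delta$.
\item[(c)] $i\leq j_0$ and the conclusion of Lemma~\ref{Lem:Epoch} fails for epoch $i$. This has probability $O(\sum_j2^{-\lambda_j})=O(\delta)$.
\end{enumerate}

Outside these events, suppose that $Q(m)\geq4p_i$. Then $v_a^i(m)\geq p_i$, so failure is not signalled, and \eqref{Eqn:Theta} gives $\theta>p_i/8$. Hence $\|v_a^i-v_b^i\|_1<\theta/4$. This implies both conditions of Lemma~\ref{Lem:Interval}, and decoding succeeds.

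Outside (b), the remaining words have total probability
\begin{equation*}
Q\{u:Q(u)<4p_i\}\leq4G(p_i)\leq128\delta.
\end{equation*}
The error probability is therefore $O(\delta)=O(\epsilon)$.

\subsection{Length Analysis}

\subsubsection{Brief Transmissions}
A transmission with index $i$ has $O(i)$ bits, since only words with $v_a^i(m)\geq p_i$ are encoded. An index $i>j_0$ is used with probability at most $\gamma_{i-1}$. So events (a) and (c) add
\begin{equation*}
\sum_{i>j_0}O(i)\gamma_{i-1}+\sum_{i\leq j_0}O(i)2^{-\lambda_i}=O(1)
\end{equation*}
to the expected length.

Outside these two events, every encoded word has $v_a^i(m)\geq Q(m)/4$. This follows from Lemma~\ref{Lem:Epoch}(iii) if $Q(m)\geq4p_i$, and from $v_a^i(m)\geq p_i$ otherwise. Thus $\ell\leq\log(32/Q(m))$, and the index costs at most $2\log j_0+1$ bits. By \eqref{Eqn:j0} and Jensen's inequality, brief transmissions contribute at most
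\begin{equation*}
H+O\Big(\log\frac{H+2}\epsilon\Big)
\end{equation*}
to the expected length of each iteration.

\subsubsection{Verbose Transmissions}
The sender's mode and epoch are independent of the current word. A verbose transmission in epoch $j$ therefore has expected length $H+D+O(\log^2n_j)$. In every iteration a player is equally likely to send and to receive, so its expected number of transmissions in epoch $j$ is $L_j-L_{j-1}$. For $j\leq j_1$, we count all of these as verbose.

For $j>j_1$, a player can be verbose for two reasons. The first is that $Z^{j-1}>\delta$. By Lemma~\ref{Lem:Test}, this has probability at most $\gamma_{j-1}$ given the sequence of pairs. The second is that the player has sent fewer than $n_{j-1}$ words, although it has received at least $L_{j-1}\geq80n_{j-1}$. This has probability at most $e^{-n_{j-1}}$ by the Chernoff bound, and it affects at most $n_{j-1}$ transmissions. The sum of both contributions over $j>j_1$ is $O(H+D+1)$ per player.

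The expected total length of all verbose transmissions in the infinite run is thus
\begin{equation*}
O\big(KL_{j_1}(H+D+\log^2n_{j_1})\big).
\end{equation*}
By \eqref{Eqn:j1}, we have $\log n_{j_1}=O(\log(\nu_\epsilon/\epsilon))$ and
\begin{equation*}
KL_{j_1}=O\big(K\lambda_{j_1}^22^{j_1}\delta^{-3}\big)=O(T_0).
\end{equation*}
Dividing by $T$ and adding the contribution of the brief transmissions proves the theorem. \hfill$\blacksquare$

\end{document}
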